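\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.6cm]{geometry}
\usepackage{amsmath,amssymb,amscd,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\CP{\mathbb{CP}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Lscr{\mathscr{L}}
\newcommand\Fscr{\mathscr{F}}
\newcommand\Gscr{\mathscr{G}}
\newcommand\Mcal{\mathcal{M}}
\newcommand\Ncal{\mathcal{N}}
\newcommand\Leg{\mathrm{Leg}}
\newcommand\Id{\mathrm{Id}}
\newcommand\dist{\mathrm{dist}}
\newcommand\di{\partial}

\title[The Oka principle for Legendrian immersions]{The Oka principle for Legendrian immersions\\ into homogeneous contact manifolds}
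\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the parametric h-principle, with Runge approximation, for holomorphic Legendrian immersions of Stein manifolds of any dimension $d\le n$ into the projective space $\CP^{2n+1}$ and into every homogeneous contact Fano manifold of dimension $2n+1$. More generally, the target may be any quasi-projective contact manifold covered by Zariski open copies of the standard contact space $\C^{2n+1}$. In particular, if $n\ge\lfloor 5d/4\rfloor$, then every continuous map is homotopic to an injective holomorphic Legendrian immersion. We also obtain approximation by algebraic Legendrian immersions. The main tool is a family of polynomial differential operators which carry Legendrian immersions to Legendrian immersions.

\smallskip
\noindent{\bf Keywords}\ Stein manifold, complex contact manifold, Legendrian immersion, Oka principle.

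\smallskip
\noindent{\bf MSC (2020):}\ 53D10, 32Q56, 32E30, 32H02, 57R42.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $(W,\xi)$ be a complex contact manifold of dimension $2n+1\ge 3$. Its local model is $\C^{2n+1}$ with the kernel of the form
\begin{equation}\label{eq:eta}
\eta=dz+\sum_{j=1}^n x_j\,dy_j .
\end{equation}
A holomorphic immersion $f\colon X\to W$ is {\em Legendrian} if $df(TX)\subset\xi$. Its tangent spaces are then isotropic for the conformal symplectic structure of $\xi$, so $d=\dim X\le n$. As in \cite{AFL}, we keep the word Legendrian when $d<n$.

A {\em formal Legendrian immersion} is a continuous map $f\colon X\to W$ together with an injective homomorphism of complex vector bundles $TX\to f^*\xi$ with isotropic image. Taking differentials gives an inclusion
\begin{equation}\label{eq:inclusion}
\Leg(X,W)\hookrightarrow \Leg_{\rm formal}(X,W)
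\end{equation}
of the space of holomorphic Legendrian immersions into the space of formal ones. Both spaces carry the compact-open topology. The elements of the image are called {\em holonomic}.

In smooth contact geometry the corresponding inclusion is a weak homotopy equivalence for every target. This is the theorem of Gromov and Duchamp, the contact form of the Gromov--Lees theorem (see \cite{GromovPDR,EM}). In the holomorphic category one has to restrict the contact structure, and not only the complex structure, of the target. Indeed, Forstneri\v c \cite{Fhyp} found contact structures on $\C^{2n+1}$ without nonconstant entire Legendrian curves.

The positive results in the literature concern curves. Alarc\'on, Forstneri\v c, and L\'opez \cite{AFL} proved the Runge theorem for Legendrian curves in $(\C^{2n+1},\eta)$, and Forstneri\v c and L\'arusson \cite{FL1} established the parametric h-principle for them. Building on Bryant's work \cite{Bryant}, Alarc\'on, Forstneri\v c, and L\'arusson \cite{AFLar} proved a Runge theorem and a basic h-principle for Legendrian curves in $\CP^3$. Related results for curves in projectivized cotangent bundles are in \cite{FL2}, and the Runge problem for general targets is posed in \cite{Fmer}. The introduction of \cite{AFL} singles out the construction of Legendrian submanifolds of higher dimension in complex contact manifolds as a more ambitious goal. The techniques used for curves do not reach it, because for $d>1$ the Legendrian condition is a nonlinear system of partial differential equations.

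In this paper we prove the full h-principle, in all dimensions, for the following targets.

\begin{definition}\label{def:standard}
Let $W$ be a connected smooth quasi-projective variety with a contact structure $\xi$. A {\em standard chart} is a Zariski open set $W_0\subset W$ with an algebraic isomorphism $(W_0,\xi)\cong(\C^{2n+1},\ker\eta)$. We call $(W,\xi)$ {\em Zariski locally standard} if it is covered by standard charts.
\end{definition}

This class contains the following manifolds (see Subsection \ref{ss:examples}).
\begin{itemize}
\item All homogeneous contact Fano manifolds, that is, the adjoint varieties of the complex simple Lie groups. The first example is $\CP^{2n+1}$. According to the recent preprint \cite{LS}, which we do not use, there are no other contact Fano manifolds.
\item The manifolds $\mathbb P(T^*Z)$ and $J^1Z=T^*Z\times\C$, where $Z$ is a flag manifold, a smooth projective toric variety, a smooth projective rational surface, or an affine space.
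\end{itemize}

\begin{theorem}[The Oka principle for Legendrian immersions]\label{th:main}
Let $(W,\xi)$ be a Zariski locally standard contact manifold of dimension $2n+1$, and let $X$ be a Stein manifold of dimension $d$, where $1\le d\le n$.
\begin{enumerate}
\item[\rm (a)] The inclusion \eqref{eq:inclusion} is a weak homotopy equivalence.
\item[\rm (b)] Let $K\subset X$ be a compact $\Oscr(X)$-convex set. Every formal Legendrian immersion which is holonomic near $K$ is homotopic to an injective holomorphic Legendrian immersion $X\to W$ approximating it as closely as desired on $K$.
\end{enumerate}
\end{theorem}

Theorem \ref{th:parametric} below combines parameters with approximation. The existence and the isotopy classification of Legendrian immersions thus become problems of topology. In a wide range of dimensions there is no obstruction to existence.

\begin{corollary}\label{co:range}
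In Theorem \ref{th:main}, assume that $n\ge\lfloor 5d/4\rfloor$; this includes the cases $d=n\le3$. Then every continuous map $X\to W$ is homotopic to an injective holomorphic Legendrian immersion. If the given map is a holomorphic Legendrian immersion near a compact $\Oscr(X)$-convex set, it can be approximated on that set.
\end{corollary}

\begin{proof}
The manifold of isotropic $d$-frames in $\C^{2n}$ is homotopy equivalent to $Sp(n)/Sp(n-d)$, which is $(4(n-d)+2)$-connected. The hypothesis says that $4(n-d)+2\ge d-1$. Up to homotopy, $X$ is obtained from a small neighborhood of the given compact set by attaching cells of dimension at most $d$. Hence the formal data extend over $X$, and Theorem \ref{th:main} applies.
\end{proof}

\begin{corollary}\label{co:projective}
A Stein manifold $X$ of dimension $n$ admits a holomorphic Legendrian immersion into $\CP^{2n+1}$ if and only if, for some complex line bundle $H$ on $X$, the bundle $\Lambda\oplus\Lambda^*$ with $\Lambda=H\otimes(\C\oplus TX)$ is topologically trivial as a complex symplectic vector bundle. The immersion can then be chosen injective.
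\end{corollary}

\begin{proof}
A map $f\colon X\to\CP^{2n+1}$ is a line subbundle $H$ of the trivial symplectic bundle $X\times\C^{2n+2}$, and $f^*\xi=\mathrm{Hom}(H,H^\perp/H)$. So a formal Legendrian immersion amounts to a Lagrangian subbundle $\Lambda\supset H$ with an isomorphism $\Lambda/H\cong H\otimes TX$. Every Lagrangian subbundle has a Lagrangian complement, and the claim follows from Theorem \ref{th:main}.
\end{proof}

The condition always holds for $n\le 3$, and it can fail for $n=4$. Let $X$ be the affine fourfold of nonincident pairs (point, line) in $\CP^2$. It is homotopy equivalent to $\CP^2$, and $TX\cong T\CP^2\oplus T^*\CP^2$. If $a$ is the hyperplane class and $c_1(H)=ka$, then $c_2(\Lambda\oplus\Lambda^*)=-(5k^2+6)a^2\neq0$.

The adjoint varieties are the twistor spaces of the compact quaternion-K\"ahler symmetric spaces, and their Legendrian submanifolds project to minimal K\"ahler submanifolds (see \cite{Bryant,AM}). Theorem \ref{th:main} therefore produces such minimal immersions with a prescribed Stein complex structure on the source.

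The proof also gives an algebraic statement.

\begin{theorem}[Algebraic approximation]\label{th:algebraic}
Let $W$ be as in Theorem \ref{th:main}, and let $X$ be a smooth affine variety. A holomorphic Legendrian immersion $X\to W$ which is formally homotopic to a regular Legendrian immersion is a locally uniform limit of regular Legendrian immersions. In particular, this holds for every holomorphic Legendrian immersion $\C^d\to W$.
\end{theorem}

Let us describe the method. To each standard chart we attach a polynomial differential operator $\Mcal(f,s)$, which turns a Legendrian immersion $f$ and an {\em arbitrary} holomorphic vector function $s$ into a new Legendrian immersion (Section \ref{sec:modifications}). An identity linking three charts shows that the linearizations of these operators generate all infinitesimal Legendrian deformations, including those tangent to the immersion. Newton's method then shows that every Legendrian isotopy is approximately a finite composition of such operators. Since the operators are local, no shrinking of domains accumulates along the isotopy. The Oka--Weil theorem, applied to the functions $s$, now gives a Runge theorem for isotopies (Section \ref{sec:Runge}). With its help, gluing reduces to a linear Cousin problem (Section \ref{sec:gluing}), and the h-principle follows by induction over a handle decomposition (Section \ref{sec:proofs}).

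Several ideas are borrowed. The scheme of proving a homotopy Runge theorem and then gluing is Gromov's \cite{GromovOka}. So is the device of extending a deformation across the complement of a Zariski open set by making it vanish to high order \cite[3.5.B]{GromovOka}. The induction over handles is that of Smale--Hirsch theory. We use Forstneri\v c's splitting lemma and his method of passing critical levels \cite{Facta}. For {\em open} holomorphic differential relations, h-principles near the skeleton of a Stein manifold are proved in \cite{GS}, and equidimensional immersions are the subject of the recent preprint \cite{Equi}. We do not use these results, nor the smooth h-principle.

Theorem \ref{th:main} includes the target $\C^{2n+1}$, so it decides which Stein manifolds admit the immersions asked for in \cite[Problem 1.7]{AFL}, except for the requirement of properness. We do not treat properness, since our main concern is with compact targets. The following questions are not answered by our method.

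\begin{problem}
Does Theorem \ref{th:main} hold for $W=\mathbb P(T^*Z)$ whenever $Z$ is an Oka manifold?
\end{problem}

\begin{problem}
Does every Stein contact manifold of dimension $2n+1\ge5$ contain a closed Legendrian submanifold of dimension $n$?
\end{problem}

\section{Preliminaries}\label{sec:prelim}

From now on $X$ and $W$ are as in Theorem \ref{th:main}. Distances are measured in fixed Riemannian metrics.

\subsection{Standard charts}\label{ss:examples}
An adjoint variety $G/P$ corresponds to a grading $\mathfrak g=\mathfrak g_{-2}\oplus\dots\oplus\mathfrak g_2$ in which $\mathfrak g_{-2}\oplus\mathfrak g_{-1}$ is a Heisenberg algebra. The corresponding unipotent group acts simply transitively on the open Bruhat cell, and $\xi$ is there the left invariant distribution defined by $\mathfrak g_{-1}$. Hence the cell is a standard chart, and its translates cover $G/P$.

Each manifold $Z$ listed in the introduction is covered by Zariski open affine spaces. Over such a set, with coordinates $q$, the space $J^1Z$ is a standard chart. So is the part $\{p_j\ne0\}$ of $\mathbb P(T^*Z)$, with the form $dq_j+\sum_{i\ne j}(p_i/p_j)\,dq_i$.

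Every polynomial symplectic automorphism of $\C^{2n}$ lifts to an automorphism of $\C^{2n+1}$ preserving $\eta$, by adding a polynomial in $(x,y)$ to $z$. We shall use this to change coordinates in a standard chart. Such a change preserves the vector field $\di_z$.

\subsection{Spaces of germs}\label{ss:germs}
A {\em Stein compact} is a compact set with a basis of Stein neighborhoods. Every point of $X$ has arbitrarily small Runge Stein neighborhoods. If such a neighborhood carries holomorphic coordinates, we call it a {\em Runge chart}. A compact subset of a Runge chart which is polynomially convex in the coordinates is $\Oscr(X)$-convex. This applies to convex sets and to subsets of $\R^d$. A {\em cell} is a nonempty compact $\Oscr(X)$-convex set which is convex in some holomorphic coordinates defined near it. It may have empty interior.

Throughout, $P$ is a compact polyhedron and $Q\subset P$ is a subpolyhedron. A {\em family near} a compact set $K$ is a family of maps which are defined on one neighborhood of $K$ and depend continuously on $p\in P$.

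Let $\Lscr(K)$ and $\Fscr(K)$ be the spaces of germs along $K$ of holomorphic and of formal Legendrian immersions into $W$. Precisely, they are the direct limits, over the open sets $U\supset K$, of the singular complexes of $\Leg(U,W)$ and $\Leg_{\rm formal}(U,W)$. Their homotopy groups are thus computed from families near $K$. We call $K$ {\em good} if $\Lscr(K)\to\Fscr(K)$ is a weak equivalence.

Formal Legendrian immersions are the continuous sections of a fibre bundle over $X$ with connected fibre. Cut-off functions show that the restriction maps between the spaces $\Fscr(K)$ are fibrations. Hence $\Fscr(A\cup B)$ is the homotopy fibre product of $\Fscr(A)$ and $\Fscr(B)$ over $\Fscr(A\cap B)$ for all compact sets $A,B$.

\subsection{Affine bundles}\label{ss:affine}

\begin{lemma}\label{lem:affine}
Let $Z\to Z_0$ be a holomorphic affine bundle, and let $\varphi_p$ be a family of holomorphic maps to $Z_0$ near a Stein compact $K$. There are a neighborhood $U$ of $K$, a number $\delta>0$, and a continuous map $\sigma(p,\zeta,q)\in Z$, defined for $\zeta\in U$ and $\dist(q,\varphi_p(\zeta))<\delta$, which is holomorphic in $(\zeta,q)$ and takes its value in the fibre over $q$.
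\end{lemma}

\begin{proof}
The graph of $\varphi_p$ over a Stein neighborhood of $K$ has a Stein neighborhood in $X\times Z_0$ by Siu's theorem \cite{Siu}. The pull-back of $Z$ has a holomorphic section there by Cartan's Theorem B. This section also serves for all nearby parameters. Combine finitely many such sections by a partition of unity on $P$.
\end{proof}

By Jouanolou's lemma \cite{Jouanolou}, there is an algebraic affine bundle $\pi\colon Y\to W$ whose total space is a closed smooth subvariety of some $\C^m$. We fix it. A holomorphic map $f$ into $Y$ will be called {\em Legendrian} if $\pi\circ f$ is a Legendrian immersion. By Lemma \ref{lem:affine}, families of Legendrian immersions near a Stein compact lift to $Y$, and nearby families have nearby lifts.

Over a standard chart $W_0$ the bundle is algebraically trivial, since $W_0$ is affine and by the Quillen--Suslin theorem. So $Y_0=\pi^{-1}(W_0)$ is an affine space with coordinates $(x,y,z,u)$, where $u$ denotes the fibre coordinates. From now on a {\em chart} means such a coordinate system on $Y_0$.

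We also fix a vector-valued holomorphic $1$-form $\vartheta$ on $\C^m$ whose kernel on $TY$ is $(d\pi)^{-1}\xi$. It exists because $Y$ is affine.

\subsection{Two splitting results}

\begin{lemma}\label{lem:split}
Let $A,B\subset X$ be compact sets such that $A\cup B$ is a Stein compact, and let $V$ be a neighborhood of $C=A\cap B$. There are neighborhoods $A'\supset A$ and $B'\supset B$ with the following properties.
\begin{enumerate}
\item[\rm (a)] Every $c\in\Oscr(V)$ equals $c_A-c_B$ near $C$, where $c_A\in\Oscr(A')$ and $c_B\in\Oscr(B')$ depend linearly and continuously on $c$.
\item[\rm (b)] For every injective holomorphic map $\gamma\colon V\to X$ close enough to the identity there are injective holomorphic maps $\alpha\colon A'\to X$ and $\beta\colon B'\to X$ with $\gamma\circ\alpha=\beta$ near $C$. They depend continuously on $\gamma$ and equal the identity when $\gamma$ does.
\end{enumerate}
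\end{lemma}

\begin{proof}
Replace $B$ by $B\cup(A\cap N)$, where $N\subset V$ is a compact neighborhood of $C$. Then $A\setminus B$ and $B\setminus A$ have disjoint closures, and still $A\cap B\subset V$. Now (a) is the usual solution of the Cousin problem by a cut-off function and a linear solution operator for $\overline\di$. Part (b) is Forstneri\v c's splitting lemma (\cite[Theorem 4.1]{Facta}, \cite[Theorem 9.7.1]{Fbook}).
\end{proof}

\section{Modifications of Legendrian immersions}\label{sec:modifications}

Fix finitely many holomorphic vector fields $v_j$ spanning $TX$. A {\em differential polynomial} in vector-valued functions $f,s$ is a polynomial in their components and in the iterated derivatives of these components along the $v_j$. Maps into $Y$ are regarded as maps into $\C^m$.

Fix a chart $(x,y,z,u)$ on $Y_0$. Put $x'=(x_1,\dots,x_d)$ and $y'=(y_1,\dots,y_d)$. Let $w$ be the list of the remaining coordinates, namely $z$, $u$, and $x_j,y_j$ for $j>d$. The chart is {\em active} for a Legendrian map $f$ at $\zeta\in X$ if $f(\zeta)\in Y_0$ and $y'\circ f$ is locally biholomorphic at $\zeta$. Near such a point the Legendrian equation reads
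\begin{equation}\label{eq:graph}
x'=-\nabla z-\sum_{j>d}x_j\nabla y_j,
\end{equation}
where $\nabla$ is the gradient in the local coordinates $y'\circ f$. Thus $w\circ f$ may be changed freely there, provided that $x'\circ f$ is recomputed from \eqref{eq:graph}.

Let $\kappa_i$ be finitely many polynomials whose common zero set in $Y$ is $Y\setminus Y_0$. A regular function on $Y_0$ becomes the restriction of a polynomial after multiplication by a high power of any $\kappa_i$. Hence, for a large fixed $k$ and every multi-index $\iota=(i,j_1,\dots,j_d)$, the expression
\begin{equation}\label{eq:theta}
\theta_\iota(f)=\kappa_i(f)^k\det\bigl(v_{j_a}(y_b\circ f)\bigr)_{a,b=1}^d
\end{equation}
is a differential polynomial in $f$ which is divisible by $\kappa_i(f)$. The chart is active exactly where some $\theta_\iota(f)$ is nonzero.

\begin{lemma}\label{lem:modification}
There are an integer $N\ge2$ and a differential polynomial $\Mcal(f,s)$ in $f$ and $s=(s_\iota)$, with $\Mcal(f,0)=f$, such that the following holds. Let $f\colon U\to Y$ be Legendrian on an open set $U\subset X$, and let $s$ be holomorphic on $U$. Then $\tilde f=\Mcal(f,s)$ is a Legendrian map $U\to Y$. On the active set of $f$ it takes values in $Y_0$ and satisfies
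\begin{equation}\label{eq:modification}
y'\circ\tilde f=y'\circ f,\qquad w\circ\tilde f=w\circ f+\sum_\iota\theta_\iota(f)^Ns_\iota .
\end{equation}
At all other points $\tilde f$ has the same $1$-jet as $f$.
\end{lemma}

\begin{proof}
On the active set, define $\tilde f$ by \eqref{eq:modification} and \eqref{eq:graph}. It is Legendrian there. In particular $\pi\circ\tilde f$ is an immersion, since $y'$ is unchanged.

The inclusion $Y_0\subset\C^m$ is polynomial in the coordinates of the chart. So each component of $\tilde f-f$ is a finite sum of products, whose number and shape do not depend on $N$. Each product contains at least one factor which is a component of $\theta_\iota^Ns_\iota$ or of $\nabla(\theta_\iota^Ns_\iota)$. Its other factors are of the same kind, or are components of $\nabla(y_j\circ f)$, or have the form $c\circ f$ with $c$ regular on $Y_0$.

On $\{\theta_\iota\neq0\}$, the reciprocals of $\kappa_i(f)$ and of the determinant in \eqref{eq:theta} are differential polynomials divided by $\theta_\iota$. Hence the functions $c\circ f$ and, by Cramer's rule, the coefficients expressing $\nabla$ through the $v_j$ are differential polynomials divided by powers of $\theta_\iota$. It follows that for large $N$ each product can be written as $\bigl(\prod\theta_\iota^2\bigr)\Pi(f,s)$. Here $\iota$ runs over the indices occurring in the product, and $\Pi$ is a differential polynomial with $\Pi(f,0)=0$. This formula is valid where these $\theta_\iota$ are nonzero. It is also valid at the remaining active points, where both sides vanish.

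Summing, we obtain on the active set
\[
\tilde f=f+\sum_\iota\theta_\iota(f)^2\,\Pi_\iota(f,s).
\]
We take the right hand side as the definition of $\Mcal(f,s)$. It is holomorphic on $U$. At an inactive point all $\theta_\iota(f)$ vanish, so it has the same $1$-jet as $f$. Hence it is Legendrian everywhere.
\end{proof}

We call $\Mcal(f,s)$ a {\em modification} of $f$. It is joined to $f$ by the Legendrian isotopy $\Mcal(f,ts)$, $t\in[0,1]$. Put
\[
D_fs=\frac{d}{dt}\Big|_{t=0}\Mcal(f,ts).
\]
This is a section of $f^*TY$ which depends linearly on the $1$-jet of $s$. When several charts are in use we write $\Mcal^i$ and $D^i_f$.

We record two properties of $D_f$. First, the linearization of $f\mapsto f^*\vartheta$ is
\begin{equation}\label{eq:Lambda}
\Lambda_f(V)=d\bigl(\vartheta(V)\bigr)+d\vartheta(V,df\,\cdot\,),\qquad\text{and}\qquad \Lambda_f(D_fs)=0.
\end{equation}
Second, $dy'(D_fs)=0$ on the active set, so $\eta(D_fs)$ involves only the increments of $z$ and of $y_j$ for $j>d$. Hence $\vartheta(D_fs)$ depends on the value of $s$ and not on its derivatives. At an active point it is nonzero for a suitable value of $s$.

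For a Legendrian map $f$, consider the bundle
\[
\Ncal_f=\{V\in f^*TY:\ \vartheta(V)=0,\ \ d\vartheta(V,df\,\cdot\,)=0\}.
\]
It is the preimage under $d\pi$ of the symplectic orthogonal $T^\perp\subset\xi$ of the tangent space $T$ of $\pi\circ f$. Its rank does not depend on $f$, and it contains $df(TX)$.

A differential polynomial $e(f)$ will be called a {\em linear field} if there are finitely many charts and differential polynomials $k_i(f)$ such that
\begin{equation}\label{eq:linear}
\sum_iD^i_f\bigl(\psi\,k_i(f)\bigr)=\psi\,e(f)
\end{equation}
for every Legendrian map $f$ and every holomorphic function $\psi$. By \eqref{eq:Lambda} we then have $\Lambda_f(\psi e(f))=0$ for all $\psi$, so $e(f)$ is a section of $\Ncal_f$. The next lemma is the key to the paper.

\begin{lemma}\label{lem:linear}
For every Legendrian map $f$ and every point $\zeta$ of its domain, the values of the linear fields span the fibre of $\Ncal_f$ at $\zeta$.
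\end{lemma}

\begin{proof}
Choose a chart centered at $f(\zeta)$ in which $T$ is the coordinate plane of $y'$. It is active at $\zeta$. Modifying only the coordinates $u$ gives the linear fields $\theta_\iota^N\di_{u_j}$, and these span $\ker d\pi$. It remains to obtain $T^\perp$.

For a function $\varphi$ of $(x,y)$, let $H_\varphi$ be the vector field in $\xi$ with $d\eta(H_\varphi,\cdot)=d\varphi$. Thus $H_{y_b}=\di_{x_b}$. We lift it to $Y_0$ with zero $u$-component. The space $T^\perp$ consists of the vectors $H_\ell$ at the origin, where $\ell$ is a linear form in $(x,y)$ vanishing on $T$. Since $T\subset T^\perp$ and $dy'$ is injective on $T$, the vectors $H_\ell$ with $dy'(H_\ell)\ne0$ span $T^\perp$. Fix such a form $\ell$.

After a linear change of $y_1,\dots,y_d$ we have $dy_1(H_\ell)=-1$ and $dy_b(H_\ell)=0$ for $2\le b\le d$. By Witt's theorem, the forms $x_1:=\ell+y_1$ and $y_1,\dots,y_d$ are part of a linear symplectic coordinate system. We take the resulting chart as the first of three charts. The second and third arise from it by the substitutions
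\[
(x_1,y_1,z)\mapsto(-y_1,\ x_1,\ z+x_1y_1),\qquad
(x_1,y_1,z)\mapsto\bigl(x_1,\ y_1+\tfrac12x_1^2,\ z-\tfrac13x_1^3\bigr),
\]
which preserve $\eta$. The other coordinates are unchanged. In the three charts the role of $y'$ is played by
\[
y^{1}=(y_1,y_2,\dots,y_d),\quad y^{2}=(x_1,y_2,\dots,y_d),\quad y^{3}=(y_1+\tfrac12x_1^2,y_2,\dots,y_d).
\]

Choose $\iota$ such that its polynomial $\kappa$ is nonzero at $f(\zeta)$ and its $d$ vector fields are independent at $\zeta$. For $i=1,2,3$ let $\theta_i$ be the expression \eqref{eq:theta} in the $i$-th chart, and let $J_i$ be the determinant occurring in it. At $\zeta$ we have $x_1\circ f=0$ and $d(x_1\circ f)=d(y_1\circ f)$. Hence $J_1=J_2=J_3\neq0$ at $\zeta$.

The following computation is valid for any Legendrian map, on the set where $\theta_1\theta_2\theta_3\ne0$. By \eqref{eq:graph}, adding a function $h$ to the coordinate $z$ of the $i$-th chart has the infinitesimal effect
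\[
\mathsf D_ih=h\,\di_z-B_i(dh),\qquad\text{where}\quad
B_i\Bigl(\sum_b\omega_b\,d(y^i_b\circ f)\Bigr)=\sum_b\omega_bH_{y^i_b}.
\]
By Cramer's rule, both $J_i$ and $J_iB_i$ are linear in the covector $dy^i_1$. Since $dy^3_1=dy^1_1+x_1\,dy^2_1$, we obtain
\begin{equation}\label{eq:three}
J_3=J_1+x_1J_2,\qquad J_3B_3=J_1B_1+x_1J_2B_2 .
\end{equation}
Therefore, for every function $\phi$, the terms with $\di_z$ and those with $d\phi$ cancel in
\begin{equation}\label{eq:cancel}
\mathsf D_3(\phi J_3)-\mathsf D_1(\phi J_1)-\mathsf D_2(\phi\,x_1J_2)=\phi\,e_0,
\end{equation}
where
\[
e_0=-B_3(dJ_3)+B_1(dJ_1)+B_2\bigl(d(x_1J_2)\bigr).
\]

Take $\phi=\psi\,(\theta_1\theta_2\theta_3)^{N'}$ with $N'$ large. The argument of $\mathsf D_i$ in \eqref{eq:cancel}, with its sign, is then $\theta_i^{N}\psi\,k_i(f)$ for a differential polynomial $k_i$ divisible by $(\theta_1\theta_2\theta_3)^2$. Thus \eqref{eq:linear} holds with $e=\sum_iD_f^ik_i$ where $\theta_1\theta_2\theta_3\neq0$. It also holds elsewhere, because both sides vanish. So $e$ is a linear field, and at $\zeta$ it is a nonzero multiple of $e_0$.

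Finally, at $\zeta$ we have $x_1=0$ and $B_3=B_1$. By \eqref{eq:three},
\[
e_0=J_2\bigl(B_2(dx_1)-B_1(dx_1)\bigr)=J_2\,(H_{x_1}-H_{y_1})=J_2H_\ell .\qedhere
\]
\end{proof}

\section{Runge approximation of Legendrian isotopies}\label{sec:Runge}

A sequence of modifications determines a Legendrian isotopy, obtained by switching on the functions $s$ one after another. We call it the {\em path} of the sequence.

\begin{lemma}\label{lem:Newton}
Let $g_p\colon V\to Y$ $(p\in P)$ be a family of Legendrian maps on a neighborhood $V$ of a Stein compact $K$. There are a neighborhood $V'$ of $K$ and constants $\epsilon_0,C>0$ with the following property. If $f\colon V\to Y$ is Legendrian and $\epsilon=\sup_V|f-g_p|<\epsilon_0$, then there is an infinite sequence of modifications on $V'$ whose path starts at $f$, stays within $C\epsilon$ of $g_p$, and converges to $g_p$. The convergence is uniform on $V'$ and in $(p,f)$. The sequence of charts is fixed. The functions $s$ depend continuously on $(p,f)$ and vanish if $f=g_p$.
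\end{lemma}

\begin{proof}
We work on a small neighborhood $V''\Subset V$ of $K$. We write $|\cdot|_r$ for the pointwise norm of the $r$-jet. All constants are independent of $p$ and of the point of $V''$.

\smallskip
\noindent{\em Step 1: Right inverses.}
By Lemma \ref{lem:linear} and compactness, there are linear fields $e_1,\dots,e_a$ which span $\Ncal_{g_p}$ on $\overline{V''}$ for all $p$. Choose finitely many charts, indexed by $i=1,\dots,l$, which include those occurring in the $e_j$ and such that, for each $p$ and at each point of $\overline{V''}$, one of them is active for $g_p$. Both properties persist for Legendrian maps $f$ whose jets of sufficiently high order are close to those of $g_p$.

For such $f$, the matrix $\mathsf E(f)=(e_1(f),\dots,e_a(f))$ has image $\Ncal_f$. The matrix $\mathsf A(f)$ defined by
\[
\mathsf A(f)(s_1,\dots,s_l)=\vartheta\Bigl(\sum_iD^i_fs_i\Bigr)
\]
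has as its image the line $\vartheta(T_fY)$. Both matrices have constant rank.

The solutions $G$ of $\mathsf MG\mathsf M=\mathsf M$ form a holomorphic affine bundle over the manifold of matrices $\mathsf M$ of a given size and rank. Lemma \ref{lem:affine} therefore gives matrices $G_{\mathsf A}$ and $G_{\mathsf E}$ such that $\mathsf AG_{\mathsf A}$ and $\mathsf EG_{\mathsf E}$ are the identity on the images of $\mathsf A(f)$ and $\mathsf E(f)$, respectively. They are continuous in $p$, and are holomorphic functions of the point and of $\mathsf A(f)$, respectively $\mathsf E(f)$.

\smallskip
\noindent{\em Step 2: The linear problem.}
Let $\varpi(q)\colon\C^m\to T_qY$ be a projection depending holomorphically on $q\in Y$. Put $R=g_p-f$ and $R_0=\varpi(f)R$. Both maps take values in $Y$, so $|R-R_0|_1=O(|R|_1^2)$. Both pull $\vartheta$ back to zero, so $\Lambda_f(R)=O(|R|_1^2)$. Define
\[
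s'=G_{\mathsf A}\,\vartheta(R_0),\qquad R_1=R_0-\sum_iD^i_fs'_i .
\]
Then $R_1$ is tangent to $Y$ and $\vartheta(R_1)=0$. By \eqref{eq:Lambda},
\[
d\vartheta(R_1,df\,\cdot\,)=\Lambda_f(R_1)=\Lambda_f(R_0)=O(|R|_1^2).
\]
On $TY\cap\ker\vartheta$, the map $V\mapsto d\vartheta(V,df\,\cdot\,)$ has constant rank $d$ and kernel $\Ncal_f$. Hence $\dist(R_1,\Ncal_f)=O(|R|_1^2)$. Put $\psi=G_{\mathsf E}R_1$. Since $I-\mathsf EG_{\mathsf E}$ is bounded and vanishes on $\Ncal_f$,
\[
R_1-\sum_j\psi_je_j(f)=O(|R|_1^2).
\]
By \eqref{eq:linear} we have $\sum_j\psi_je_j(f)=\sum_iD^i_fs_i''$, where $s_i''=\sum_j\psi_jk_{ij}(f)$. Thus $s=s'+s''$ satisfies
\begin{equation}\label{eq:linearsolution}
g_p-f-\sum_iD^i_fs_i=O(|R|_1^2),
\end{equation}
and $s$ depends linearly on the $1$-jet of $R$.

\smallskip
\noindent{\em Step 3: Iteration.}
Apply to $f$ the modifications $\Mcal^1(\cdot,s_1),\dots,\Mcal^l(\cdot,s_l)$ in succession. The result $f^+$ is a differential polynomial in $(f,s)$, whose part of degree at most one in $s$ is $f+\sum_iD^i_fs_i$. By \eqref{eq:linearsolution}, there is an integer $r\ge1$ such that, wherever $|g_p-f|_r$ is small,
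\[
|g_p-f^+|_0=O\bigl(|g_p-f|_r^2\bigr).
\]
Moreover, the path from $f$ to $f^+$ stays within $O(|g_p-f|_r)$ of $g_p$.

Choose a neighborhood $V'\Subset V''$ of $K$. Choose domains $V''=V_0\supset V_1\supset\cdots\supset V'$ such that $V_{j+1}$ is at distance at least a constant times $2^{-j}$ from the complement of $V_j$. Put $f_0=f$, let $f_{j+1}=f_j^+$ on $V_{j+1}$, and let $\delta_j=\sup_{V_j}|g_p-f_j|$. By the Cauchy estimates, the $j$-th step can be made if $2^{rj}\delta_j$ is small, and then
\[
\delta_{j+1}\le C_14^{rj}\delta_j^2 .
\]
If $\epsilon_0$ is small, induction gives $\delta_j\le8^{-rj}\epsilon$ for all $j$. The $j$-th part of the path stays within $C_24^{-rj}\epsilon$ of $g_p$. The remaining assertions are clear from the construction.
\end{proof}

Lifting to $Y$ and projecting back, we get the following consequence.

\begin{corollary}\label{co:short}
Let $g_p$ be a family of Legendrian immersions into $W$ on a neighborhood $V$ of a Stein compact $K$. Every family $f_p$ of Legendrian immersions which is close enough to $g_p$ on $V$ is joined to $g_p$, near $K$, by a family of Legendrian isotopies. These isotopies are constant for those $p$ for which $f_p=g_p$, and their size tends to zero with the distance between the two families.
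\end{corollary}

We refer to them as {\em short isotopies}.

\begin{theorem}[Runge theorem for isotopies]\label{th:Runge}
Let $K\subset L$ be compact sets, where $K$ is $\Oscr(X)$-convex and $L$ is a Stein compact. Let $F_p$ be a family of Legendrian immersions into $W$ near $L$. Let $f_{p,t}$, $t\in[0,1]$, be a family of Legendrian immersions near $K$ such that $f_{p,t}=F_p$ whenever $t=0$ or $p\in Q$.

Then there are neighborhoods $U\supset L$ and $V\supset K$ such that, for every $\epsilon>0$, there is a family of Legendrian immersions $F_{p,t}\colon U\to W$ with $F_{p,t}=F_p$ whenever $t=0$ or $p\in Q$, and with $\dist(F_{p,t},f_{p,t})<\epsilon$ on $V$.
\end{theorem}

\begin{proof}
By a change of the time parameter, which moves $f_{p,t}$ arbitrarily little, we may assume that $f_{p,t}=F_p$ for all $(p,t)$ in a neighborhood of $S=(P\times\{0\})\cup(Q\times[0,1])$. Lift both families to $Y$. By affine interpolation in the fibres of $\pi$, with a weight depending on $(p,t)$, we arrange that the lifts also agree for $(p,t)$ near $S$. We keep the same names for the lifts. Let $U$ be the domain of the lifted maps $F_p$.

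Apply Lemma \ref{lem:Newton} to the family $f_{p,t}$ to get a neighborhood $V'\subset U$ of $K$. Choose a compact $\Oscr(X)$-convex neighborhood $K'\subset V'$ of $K$, and a neighborhood $V$ of $K$ which is relatively compact in the interior of $K'$. All these sets may be chosen independently of $\epsilon$: in Lemmas \ref{lem:affine} and \ref{lem:Newton} one can replace $L$ and $K$ by fixed Stein compact neighborhoods.

Take a fine subdivision $0=t_0<t_1<\dots<t_k=1$. For each $i$, Lemma \ref{lem:Newton} gives a sequence of modifications on $V'$ whose path starts at $f_{p,t_{i-1}}$, converges to $f_{p,t_i}$, and has small diameter. We truncate these $k$ sequences and apply them one after another to $F_p$.

The truncations are chosen in the order $i=k,k-1,\dots,1$. Suppose that those with index greater than $i$ have been fixed. Together they form a finite composition of differential polynomials, whose path depends continuously on the initial map in $\Oscr(V',\C^m)$. We truncate the $i$-th sequence so late that starting this composition from its end point, instead of $f_{p,t_i}$, changes the subsequent path arbitrarily little on $K'$.

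In this way we obtain one finite sequence of modifications of $F_p|_{V'}$. If its $i$-th part is traversed during $[t_{i-1},t_i]$, its path is as close as desired to $f_{p,t}$ on $K'$. Its functions $s$ are holomorphic on $V'$, continuous in $p$, and zero for $p$ near $Q$.

By the Oka--Weil theorem and a partition of unity on $P$, approximate these functions on $K'$ by functions which are holomorphic on $X$, continuous in $p$, and zero for $p\in Q$. By Lemma \ref{lem:modification}, the resulting sequence of modifications applies to $F_p$ on all of $U$, and its path consists of Legendrian maps. Its projection to $W$ is the required family.
\end{proof}

\section{Gluing Legendrian immersions}\label{sec:gluing}

The aim of this section is the following Mayer--Vietoris property.

\begin{proposition}\label{pro:MV}
Let $A$ and $D=A\cup B$ be Stein compacts, where $B$ is a cell and $C=A\cap B$ is $\Oscr(X)$-convex. Then the square of restriction maps
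\[
\begin{CD}
\Lscr(D) @>>> \Lscr(A)\\
@VVV @VVV\\
\Lscr(B) @>>> \Lscr(C)
\end{CD}
\]
is homotopy cartesian. In particular, if $A$ and $C$ are good, then so is $D$.
\end{proposition}

We first determine the space of germs along a cell.

\begin{lemma}\label{lem:cell}
Every cell $B$ is good, and $\Lscr(B)$ is connected. If $B'\subset B$ is another cell, then $\Lscr(B)\to\Lscr(B')$ is a weak equivalence.
\end{lemma}

\begin{proof}
Choose coordinates in which $B$ is convex, with the origin at any given point of $B$. Precomposition with the dilations $\zeta\mapsto t\zeta$, $0<t\le1$, shows that $\Lscr(B)\to\Lscr(\{0\})$ is a weak equivalence. This implies the last assertion. The space $\Fscr(B)$ is weakly equivalent to the connected manifold $\mathcal I$ of isotropic $d$-frames in $\xi$. So it remains to show that the $1$-jet map $\Lscr(\{0\})\to\mathcal I$ is a weak equivalence.

In a standard chart, the Lie group of lifts of affine symplectic maps acts transitively on isotropic $d$-frames. Local sections of this action trivialize the $1$-jet map locally over $\mathcal I$. The fibre over the frame $(\di_{y_1},\dots,\di_{y_d})$ at the origin is contracted by
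\[
(x,y,z)(\zeta)\longmapsto\bigl(t^{-1}x(t\zeta),\ t^{-1}y(t\zeta),\ t^{-2}z(t\zeta)\bigr),\qquad t\to0 .
\]
Hence a lift over $Q$ of a map $P\to\mathcal I$ extends to $P$, by induction over the simplices of a fine triangulation.
\end{proof}

Fix a standard chart $W_0$ and coordinates near $B$ in which $B$ is convex. For a compact set $K\subset B$, let $\Gscr(K)\subset\Lscr(K)$ consist of the germs $f$ with
\[
f(K)\subset W_0\qquad\text{and}\qquad \|d(y'\circ f)-I\|<1\ \text{ on }K .
\]
These are open conditions. In this section $w$ denotes $z$ together with $x_j,y_j$ for $j>d$. By \eqref{eq:graph}, the map $f\mapsto(y'\circ f,w\circ f)$ identifies $\Gscr(K)$ with a nonempty convex set. In particular $\Gscr(K)$ is contractible.

\begin{lemma}\label{lem:fibre}
Let $K\subset B$ be $\Oscr(X)$-convex, and let $L\supset K$ be a Stein compact. Then the preimage of $\Gscr(K)$ in $\Lscr(L)$ maps by a weak equivalence to the homotopy fibre product of $\Lscr(L)$ and $\Gscr(K)$ over $\Lscr(K)$.
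\end{lemma}

\begin{proof}
A family in the homotopy fibre product consists of maps $F_p$ near $L$ and isotopies $f_{p,t}$ near $K$, with $f_{p,0}=F_p$ and $f_{p,1}\in\Gscr(K)$. Assume that the isotopies are constant for $p\in Q$. We must deform the family, relative to $Q$, so that all isotopies become constant.

Let $F_{p,t}$ be given by Theorem \ref{th:Runge} with a small $\epsilon$. At time $\tau$ take the map $F_{p,\tau}$, together with the short isotopy from $F_{p,\tau}$ to $f_{p,\tau}$ followed by $f_{p,t}$, $\tau\le t\le1$. At $\tau=1$ only the short isotopy remains. It lies in $\Gscr(K)$ by openness, so we can contract it to its initial point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:MV}]
We may assume that $C\neq\varnothing$. Since $\Lscr(B)$ is connected, it suffices to compare one pair of vertical homotopy fibres. By Lemma \ref{lem:fibre}, we must show that the restriction map
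\[
\{F\in\Lscr(D): F|_B\in\Gscr(B)\}\longrightarrow\{f\in\Lscr(A): f|_C\in\Gscr(C)\}
\]
is a weak equivalence. Let $f_p$ be a family in the second space, and assume that for $p\in Q$ it is the restriction of a family $F_p$ in the first. By convexity, $F_p|_B$ extends to a family $g_p\in\Gscr(B)$, $p\in P$.

We shall deform $f_p$ near $A$ and $g_p$ near $B$ until they agree near $C$. The deformations will be fixed for $p\in Q$, and will keep $f_p|_C$ in $\Gscr(C)$ and $g_p$ in $\Gscr(B)$. This will prove the claim.

\smallskip
\noindent{\em Step 1: Approximate agreement.}
Apply Theorem \ref{th:Runge} to the pair $C\subset A$ and to the segment from $f_p$ to $g_p$ in $\Gscr(C)$. After this deformation, $f_p$ is defined on a neighborhood $U$ of $A$ and is as close as we wish to $g_p$ on a neighborhood $V$ of $C$. The sets $U$ and $V$ do not depend on the accuracy.

\smallskip
\noindent{\em Step 2: Agreement of the coordinates $y'$.}
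The map $y'\circ g_p$ is injective on a convex neighborhood of $B$, because its differential is at distance less than $1$ from the identity. Hence
\[
\gamma_p=(y'\circ g_p)^{-1}\circ(y'\circ f_p)
\]
is defined and close to the identity on a fixed neighborhood of $C$. It equals the identity for $p\in Q$. Lemma \ref{lem:split}(b), applied to $(1-t)\Id+t\gamma_p$, gives maps $\alpha_{p,t}$ near $A$ and $\beta_{p,t}$ near $B$ which are close to the identity.

If the approximation in Step 1 was close enough, then $f_p\circ\alpha_{p,t}$ and $g_p\circ\beta_{p,t}$ are deformations of the required kind. Replacing $f_p$ and $g_p$ by their end points, we have $y'\circ f_p=y'\circ g_p$ near $C$.

\smallskip
\noindent{\em Step 3: Agreement of the coordinates $w$.}
Lift $f_p$ to $Y$ near $A$. Let $\theta_{\iota,p}$ be the functions \eqref{eq:theta} of the lift, for a chart over $W_0$. They have no common zero on $C$. By Cartan's Theorem B, the Oka--Weil theorem, and a partition of unity on $P$, there are $a_{\iota,p}\in\Oscr(X)$, continuous in $p$, such that
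\[
\Theta_p=\sum_\iota a_{\iota,p}\,\theta_{\iota,p}^N\qquad\text{satisfies}\qquad|\Theta_p-1|<1\ \text{ near }C .
\]
By Lemma \ref{lem:split}(a) we have $\log\Theta_p=\lambda_{B,p}-\lambda_{A,p}$ near $C$. Thus $e^{\lambda_{A,p}}\Theta_p=e^{\lambda_{B,p}}$ there. The same lemma gives
\[
e^{-\lambda_{B,p}}\,(w\circ g_p-w\circ f_p)=c_{A,p}-c_{B,p}\quad\text{near }C,
\]
where $c_{A,p}$ and $c_{B,p}$ vanish for $p\in Q$. Consequently,
\begin{equation}\label{eq:Cousin}
w\circ f_p+e^{\lambda_{A,p}}\Theta_p\,c_{A,p}=w\circ g_p+e^{\lambda_{B,p}}c_{B,p}\quad\text{near }C .
\end{equation}

Near $A$, deform $f_p$ by the modification with $s_\iota=t\,e^{\lambda_{A,p}}a_{\iota,p}\,c_{A,p}$, leaving $u$ unchanged. Near $B$, deform $g_p$ inside $\Gscr(B)$ by adding $t\,e^{\lambda_{B,p}}c_{B,p}$ to $w\circ g_p$. Neither deformation changes $y'$ near $C$, and neither requires any smallness. At $t=1$ the coordinates $w$ agree near $C$ by \eqref{eq:modification} and \eqref{eq:Cousin}. Then the coordinates $x'$ agree as well, by \eqref{eq:graph}.

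Thus the square is homotopy cartesian. The last assertion follows by comparing it with the square for $\Fscr$ and using Lemma \ref{lem:cell}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proposition}\label{pro:good}
Every compact $\Oscr(X)$-convex set is good.
\end{proposition}

\begin{proof}
Call an inclusion $K_1\subset K_2$ {\em neutral} if the restriction maps $\Lscr(K_2)\to\Lscr(K_1)$ and $\Fscr(K_2)\to\Fscr(K_1)$ are weak equivalences. A retract of a bijection is a bijection. Applied to homotopy groups, this gives the following rule.
\begin{equation}\label{eq:sandwich}
\begin{minipage}{0.82\textwidth}
If $K_1\subset K_2\subset K_3$, the inclusion $K_1\subset K_3$ is neutral, and $K_2$ is good, then $K_1$ and $K_3$ are good.
\end{minipage}
\end{equation}

\smallskip
\noindent{\em Step 1: Spheres.}
A round sphere $S^k\subset\R^d$ in a Runge chart is good. Indeed, it is the union of two closed hemispheres meeting in $S^{k-1}$, where $S^{-1}=\varnothing$. Each hemisphere is a cell, since a complexified inversion maps it to a flat disc. Now use Proposition \ref{pro:MV} and induction on $k$.

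\smallskip
\noindent{\em Step 2: Noncritical levels.}
Let $\rho$ be a smooth strongly plurisubharmonic function on an open subset of $X$. Assume that $\{\rho\le b'\}$ is compact for some $b'>b$, and that $[a,b]$ contains no critical value. We claim that $\{\rho\le a\}\subset\{\rho\le b\}$ is neutral. By compactness, it suffices to prove this when $a$ and $b$ are close to a given regular value $c$.

Near each point of $\{\rho=c\}$ there are holomorphic coordinates in which $\rho$ is strongly convex. So this level is covered by the interiors of finitely many closed balls $\Delta_j$ in Runge charts, centered on the level, on which $\rho$ is strongly convex. Choose smooth functions $\chi_j\ge0$, supported in the interior of $\Delta_j$, whose sum is at most $1$ and equals $1$ near the level. Put
\[
A_j=\{\rho\le a+(b-a)(\chi_1+\dots+\chi_j)\}.
\]
For $a,b$ close to $c$ these are Stein compacts increasing from $\{\rho\le a\}$ to $\{\rho\le b\}$. We have $A_j=A_{j-1}\cup(A_j\cap\Delta_j)$, and both $A_j\cap\Delta_j$ and $A_{j-1}\cap\Delta_j$ are cells. By Lemma \ref{lem:cell} and Proposition \ref{pro:MV}, each inclusion $A_{j-1}\subset A_j$ is neutral.

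\smallskip
\noindent{\em Step 3: Critical levels.}
Let $\rho$ be a strongly plurisubharmonic Morse exhaustion function on $X$. Assume that its critical points lie on distinct levels, and that near each of them it equals its quadratic normal form in suitable holomorphic coordinates. This can be achieved by a small perturbation (see \cite[Sections 3.10 and 3.11]{Fbook}). We show by induction over the critical points that all regular sublevel sets are good.

At a local minimum a disjoint cell appears, and Step 2 applies to the rest of the sublevel set. Consider a critical point of index $k\ge1$, and normalize the critical value to be $0$. We use the following construction from \cite[Lemma 6.7]{Facta} and \cite[Section 3.11]{Fbook}. For small $c>0$ there are a number $t_0\in(0,c)$, a flat round disc $E\subset\R^k\subset\C^d$ in the above coordinates, and a smooth strongly plurisubharmonic function $\tau$ on $\{\rho<3c\}$, with these properties:
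\begin{itemize}
\item $E$ is the stable disc of the critical point, attached to $A=\{\rho\le-t_0\}$ along its boundary sphere $A\cap E$;
\item $\tau$ has no critical values in $(0,3c)$, and its sublevel sets up to a level beyond $2c$ are compact;
\item $\{\tau\le0\}\subset A\cup E\subset\{\rho\le c\}\subset\{\tau\le2c\}\subset\{\rho\le3c\}$.
\end{itemize}
The set $A\cup E$ is a Stein compact by Eliashberg's theorem on strongly pseudoconvex handlebodies (see \cite[Chapter 8]{CE}).

The set $A$ is good by induction. For small $c$ the disc $E$ is a cell, and $A\cap E$ is good by Step 1. So $A\cup E$ is good by Proposition \ref{pro:MV}. By Step 2, the inclusions $\{\tau\le\delta\}\subset\{\tau\le2c\}$ are neutral for $0<\delta<2c$. Passing to the direct limit as $\delta\to0$, we see that $\{\tau\le0\}\subset\{\tau\le2c\}$ is neutral. By \eqref{eq:sandwich}, the set $\{\tau\le2c\}$ is good. The inclusion $\{\rho\le c\}\subset\{\rho\le3c\}$ is neutral too, so \eqref{eq:sandwich} shows that $\{\rho\le c\}$ is good. This completes the induction.

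\smallskip
Finally, a compact $\Oscr(X)$-convex set has a basis of neighborhoods which are regular sublevel sets of functions as in Step 3. It is therefore good, by passage to the direct limit.
\end{proof}

We now prove the precise form of the h-principle. Distances between formal Legendrian immersions are measured in a complete metric on the total space of the bundle of which they are the sections.

\begin{theorem}\label{th:parametric}
Let $K\subset X$ be a compact $\Oscr(X)$-convex set, possibly empty. Let $\Phi_p$ $(p\in P)$ be a family of formal Legendrian immersions of $X$ into $W$ which is holonomic near $K$, and holonomic on $X$ for $p\in Q$. Given $\epsilon>0$, there is a homotopy $\Phi_{p,t}$ of formal Legendrian immersions such that
\begin{enumerate}
\item[\rm (i)] $\Phi_{p,t}=\Phi_p$ whenever $t=0$ or $p\in Q$;
\item[\rm (ii)] $\dist(\Phi_{p,t},\Phi_p)<\epsilon$ on $K$ for all $p$ and $t$;
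\item[\rm (iii)] $\Phi_{p,1}$ is holonomic on $X$ for all $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L\supset K$ be a compact $\Oscr(X)$-convex set. We first find a homotopy satisfying (i) and (ii) whose end point is holonomic near $L$. All homotopies below are fixed for $p\in Q$.

Since $L$ is good, there is a formal homotopy near $L$ from $\Phi_p$ to a holonomic family $g_p$. Since $K$ is good, its restriction to a neighborhood of $K$ is homotopic, with fixed ends, to a Legendrian isotopy. Apply Theorem \ref{th:Runge} to $g_p$ and to the reverse of this isotopy. We obtain a Legendrian isotopy near $L$ from $g_p$ to a family $f_p$.

Consider the concatenated homotopy from $\Phi_p$ through $g_p$ to $f_p$. Near $K$ it is homotopic to a path followed by a close approximation of its reverse. Nearby formal Legendrian immersions are joined by short fibrewise geodesics. Hence, near $K$, the concatenation is homotopic with fixed ends to a homotopy of diameter less than $\epsilon$. As $\Fscr(L)\to\Fscr(K)$ is a fibration, we can deform the concatenation near $L$, with fixed ends, so that it satisfies (ii). We then extend it to $X$ by multiplying the time parameter by a cut-off function which equals $1$ near $L$.

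Now exhaust $X$ by compact $\Oscr(X)$-convex sets $K=K_0\subset K_1\subset\cdots$, each in the interior of the next. Apply the above successively to the pairs $K_j\subset K_{j+1}$, with errors $\epsilon_j$ such that $\sum_j\epsilon_j<\epsilon$. Run the $j$-th homotopy during $[1-2^{-j},1-2^{-j-1}]$. By completeness of the metric, the resulting homotopy converges locally uniformly as $t\to1$ to a family of formal Legendrian immersions. The limit is holonomic, since on each relatively compact open set it is a uniform limit of holonomic families.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Part (a) is Theorem \ref{th:parametric} with $K=\varnothing$ and with $(P,Q)$ a ball and its boundary. Part (b), except for injectivity, is the case where $P$ is a point.

For injectivity, it suffices to show that a Legendrian immersion near a compact $\Oscr(X)$-convex set $L$ can be made injective on $L$ by an arbitrarily small Legendrian isotopy. We then insert this step in the last induction and let the errors $\epsilon_j$ decrease fast enough.

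Let $f$ be a lift of the immersion to $Y$, and let $\zeta\in L$. The vectors $D^i_fs(\zeta)$, for all charts and all $s$, span $T_{f(\zeta)}Y$. Indeed, an active chart supplies all vectors in the kernel of its $dy'$. Lemma \ref{lem:linear} supplies $\Ncal_f$, on which $dy'$ is surjective. These vectors depend only on the $1$-jet of $s$ at $\zeta$, and functions in $\Oscr(X)$ have arbitrary $1$-jets at two distinct points.

Choose an open neighborhood $\Omega$ of the diagonal in $L\times L$ such that neither $\pi\circ f$ nor any map close to it near $L$ identifies a pair of distinct points belonging to $\Omega$. Compose finitely many modifications with functions $t_js_j$, where $t_j\in\C$ and the $s_j$ are holomorphic on $X$. By compactness we obtain a holomorphic family of Legendrian maps $f_t$ with $f_0=f$ such that
\[
t\longmapsto\bigl(\pi f_t(\zeta),\pi f_t(\zeta')\bigr)\in W\times W
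\]
is a submersion at $t=0$ for all $(\zeta,\zeta')\in(L\times L)\setminus\Omega$. The diagonal of $W\times W$ has codimension $2n+1>2d$. By the transversality theorem, $\pi\circ f_t$ is injective on $L$ for almost every small $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:algebraic}]
By Theorem \ref{th:main}(a), the given immersion is joined to a regular Legendrian immersion $F$ by a Legendrian isotopy. Let $K$ be a compact $\Oscr(X)$-convex set. Follow the proof of Theorem \ref{th:Runge} for $F$ and this isotopy, with $P$ a point.

Since $X$ is affine, we may take the vector fields $v_j$ and the lift of $F$ to $Y$ to be regular on $X$. Regular functions are dense in $\Oscr(X)$, so the functions $s$ in the last step may be taken regular as well. Modifications are differential polynomials. Hence the end point of the resulting path is a regular Legendrian immersion $X\to W$, and it approximates the given immersion on $K$.

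If $X=\C^d$, then $\Leg_{\rm formal}(X,W)$ is connected, and any standard chart contains a regular Legendrian immersion of $\C^d$. This proves the last assertion.
\end{proof}

\end{document}
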